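\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\sF}{{\mathcal F}}
\newcommand{\sH}{{\mathcal H}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\sN}{{\mathcal N}}
\newcommand{\sR}{{\mathcal R}}
\newcommand{\sU}{{\mathcal U}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\rd}{{\rm d}}
\newcommand{\td}{\operatorname{trdeg}}

\title[Continuous curve-preserving maps]{Algebraicity of continuous curve-preserving maps on Fano manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a Fano manifold of Picard number 1 and dimension at least 2, covered by the deformations of a smooth rational curve. We prove that a continuous injective map from a connected Euclidean open subset of $X$ to a projective space is algebraic, up to complex conjugation, as soon as it sends germs of these curves into algebraic curves. No differentiability is assumed, and there is no further condition on the image curves or on the dimension of the target. It follows that the Cartan--Fubini extension theorem for lines, due to Hwang--Mok and Hwang, holds for homeomorphisms. We also obtain rational extension theorems for maps to arbitrary projective varieties. In particular, if $X$ is covered by lines and has index at least 3, then every such map sending lines into lines is linear or conjugate-linear.
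\end{abstract}

\maketitle

\section{Introduction}

A family of curves covering a projective manifold $X$ leaves a trace on each Euclidean open subset $U\subset X$, namely the germs of its members. Extension theorems of Cartan--Fubini type say that a map on $U$ which carries this trace to the trace of a similar family on another manifold is algebraic. In these theorems two things are given in advance: the map is holomorphic, and the image curves belong to a prescribed algebraic family covering the target. We will show that {\em on a Fano manifold of Picard number 1, neither has to be given}.

For a map $\varphi$ with values in $\BP^M$, write $\overline{\varphi}$ for its composition with the complex conjugation of $\BP^M$. Our main result is the following.

\begin{theorem}\label{t.main}
Let $X$ be a Fano manifold of Picard number 1 and dimension $n\geq 2$. Let $\sK$ be an irreducible component of the space of rational curves on $X$ whose members cover a dense subset of $X$. If $\dim\sK=n-1$, assume that a general member is smooth. Let $U\subset X$ be a connected Euclidean open subset and let $\varphi:U\to\BP^M$ be a continuous, locally injective map which sends each germ of a member of $\sK$ into an algebraic curve. Then $\varphi$ or $\overline{\varphi}$ is holomorphic, and its graph is contained in an $n$-dimensional projective subvariety of $X\times\BP^M$.
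\end{theorem}

We will prove this for all free families of curves (Definition \ref{d.free}), of any genus. One consequence is that the {\em topology} of the lines near a single point determines the manifold, up to conjugation.

\begin{theorem}\label{t.top}
Let $X,X'\subset\BP^N$ be projective manifolds of Picard number 1 and dimension at least 2 which are covered by lines. Let $\varphi:U\to U'$ be a homeomorphism between connected Euclidean open subsets of $X$ and $X'$. If $\varphi$ and $\varphi^{-1}$ send germs of lines to germs of lines, then $\varphi$ extends to a biholomorphic or antibiholomorphic map $X\to X'$.
\end{theorem}

For biholomorphic $\varphi$, Theorem \ref{t.top} is Theorem 1.1 of \cite{Hw}. It was proved by Hwang and Mok \cite{HM} when infinitely many lines pass through a general point, and by Hwang \cite{Hw} when only finitely many do, that is, when the lines form a web. The closest predecessor of Theorem \ref{t.main} is Theorem 1.6 of \cite{Hw}. There $\dim\sK=n-1$, and $\varphi$ is a biholomorphic equivalence with a web of the same kind on a second Fano manifold of Picard number 1. Holomorphic maps to manifolds of larger dimension were treated by Hong and Mok \cite{HoM}, under a nondegeneracy condition on varieties of minimal rational tangents which does not cover webs. See also \cite{MZ} and \cite{HN}. Results for continuous maps are classical for lines in projective space (see \cite{Sh}), and Nakai \cite{Na} proved topological rigidity theorems for webs of codimension 1.

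The method of \cite{HM} and \cite{Hw} is to continue $\varphi$ along chains of curves, using the algebraic family on the target. In Theorem \ref{t.main}, the image $\varphi(U)$ is at first only a topological manifold. Even when $\varphi$ is holomorphic, both $\varphi(U)$ and the family of image curves could a priori be transcendental. Our proof has three steps, each carried out on a small open set.

\smallskip
\textsf{Step 1}. From continuous to $C^\infty$.

\textsf{Step 2}. From $C^\infty$ to holomorphic or antiholomorphic.

\textsf{Step 3}. From holomorphic to algebraic.

\smallskip
The hardest case is that of a web. The two conditions on which \cite{Hw} rests, that the web be pairwise non-integrable and bracket-generating, do not suffice for any of the three steps.

\begin{example}\label{e.flag}
The flag threefold of $\BP^2$ has affine coordinates $(x,y,w)$ in which the fibers of its two projections are the lines $\{x=a,\ y=b\}$ and $\{y=ax+b,\ w=a\}$. They span a contact distribution, so this web satisfies both conditions. For an arbitrary homeomorphism $h$ of $\C$, the map $(x,y,w)\mapsto(x,y,h(w))$ sends all these curves into lines.
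\end{example}

What we use instead is a property of the monodromy of the web (Proposition \ref{p.mono}). The monodromy group is generated by elements $\tau$, each fixing some branch $j$ of the web, such that for every branch $i$ the pairs $(i,j)$ and $(\tau i,j)$ generate the same foliation. Consequently the web remains bracket-generating when any one branch is removed. In \textsf{Step 1}, this allows us to write $\varphi(x)$ as a function of the values of $\varphi$ at freely moving points, and then to average as J\'arai does for functional equations \cite{Ja}. In \textsf{Step 2} and \textsf{Step 3}, it allows us to pass information from one branch to all the others.

When the image curves have minimal degree, the algebraic extension is usually single-valued.

\begin{theorem}\label{t.ext}
In the setting of Theorem \ref{t.main}, suppose that $\varphi(U)$ lies in a projective variety $X'\subset\BP^M$, and that $\varphi$ sends germs of members of $\sK$ into rational curves of the least possible degree on $X'$. Then $\varphi$ or $\overline{\varphi}$ extends to a rational map $X\dashrightarrow\BP^M$ in each of the following cases:
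\begin{itemize}
\item[(1)] $\dim\sK\geq n$;
\item[(2)] $\dim\sK=n-1$, the variety $\sK$ is not uniruled, and the image curves are lines.
\end{itemize}
In case {\rm (1)}, if $X\subset\BP^N$ is linearly normal and both the members of $\sK$ and the image curves are lines, then the extension is induced by a linear map $\C^{N+1}\to\C^{M+1}$.
\end{theorem}

For a family of lines, case (1) means that $X$ has index at least 3. The last assertion extends the local fundamental theorem of projective geometry to all these manifolds. Case (2) applies to the lines on a smooth cubic threefold, and on a general complete intersection of index 2 and dimension at least 3, because these varieties of lines are smooth with ample or trivial canonical bundle. The next example shows that the condition on $\sK$ in (2) cannot be dropped, nor can the injectivity in Theorem \ref{t.main}.

\begin{example}\label{e.V5}
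The quintic del Pezzo threefold $X\subset\BP^6$ is the closure of the ${\rm PGL}_2$-orbit of the binary sextic $xy(x^4-y^4)$, whose stabilizer is the octahedral group \cite{MU}. Three lines pass through each point of this orbit \cite{FN}. They are the images of the cosets $gT_1,gT_2,gT_3$, where $T_i$ is the torus of rotations about the $i$-th axis of the octahedron. These cosets are open subsets of lines in the space $\BP^3$ of $2\times2$ matrices. So a local inverse $U\to{\rm PGL}_2\subset\BP^3$ of the orbit map sends lines into lines, while its algebraic extension is $24$-valued.

Now identify ${\rm PGL}_2$ with ${\rm SO}_3$ and let $(a_1,a_2,a_3)$ be the first row of a matrix. Then $a_i$ is constant on $gT_i$ and $\sum a_i^2=1$. Hence $(\exp a_1^2,\exp a_2^2)$ is a transcendental map of rank 2 on $U$ which sends lines into algebraic curves.
\end{example}

Section \ref{s.free} introduces free families, and Section \ref{s.mono} studies their monodromy. The three steps occupy Sections \ref{s.smooth}, \ref{s.hol} and \ref{s.alg}. We prove Theorems \ref{t.main} and \ref{t.top} in Section \ref{s.proof}, and Theorem \ref{t.ext} in Section \ref{s.ext}.

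\medskip
{\bf Convention}
\begin{itemize}
\item[1.] Varieties are complex and irreducible. Open sets are Euclidean unless stated otherwise. To {\em shrink} an open set is to replace it by a nonempty connected open subset.
\item[2.] A holomorphic function on an open subset of a smooth variety is {\em Nash} if it is algebraic over the field of rational functions. Derivatives, compositions and local inverses of Nash maps are Nash.
\item[3.] A {\em distribution} on a variety is a subspace of the space of rational vector fields over the function field. We regard it as a subbundle of the tangent bundle on a Zariski open subset. It is {\em integrable} if it is closed under brackets.
\item[4.] From now on $X$ is a Fano manifold of Picard number 1 and dimension $n\geq2$. Recall that $X$ is simply connected, ${\rm Pic}\,X\cong\mathbb Z$, and $X$ has no nonzero holomorphic forms of positive degree.
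\end{itemize}

\section{Free families of curves}\label{s.free}

\begin{definition}\label{d.free}
A {\em free family} on $X$ consists of a smooth variety $\sK$, a smooth projective morphism $\rho:\sU\to\sK$ with connected 1-dimensional fibers, and a smooth morphism $\mu:\sU\to X$. We require that $\mu$ map each fiber $\rho^{-1}(a)$ birationally onto a curve $C_a$, called a {\em member}, and that $C_a\neq C_b$ for $a\neq b$. Put $p=\dim\sK-(n-1)$. If $p=0$, we also require that $\mu$ embed each fiber of $\rho$.
\end{definition}

The family in Theorem \ref{t.main} has a Zariski open subset which is a free family (\cite{Ko}, II.2 and II.3). We fix a free family for the rest of the paper. Since $\mu$ is smooth, a general member avoids any given subvariety of codimension at least 2.

\begin{lemma}\label{l.vary}
Assume that $p>0$.
\begin{itemize}
\item[(1)] The tangent direction $\rd\mu(\ker\rd\rho)$ is nonconstant on each component of a general fiber of $\mu$.
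\item[(2)] The subspace $V_u=\rd\rho(\ker\rd\mu_u)\subset T_{\rho(u)}\sK$ is nonconstant as $u$ moves in a general fiber of $\rho$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider $\sH=\ker\rd\mu\oplus\ker\rd\rho$ near a general point $u\in\sU$. If (1) fails, then $\sH$ is the inverse image of a line field near $\mu(u)$. If (2) fails, then $[\ker\rd\rho,\sH]\subset\sH$. So $\sH$ is integrable, and again it is the inverse image of a line field. In both cases the members $C_{\rho(u')}$, for $u'$ near $u$ with $\mu(u')=\mu(u)$, all contain the integral curve through $\mu(u)$. Thus they coincide, which is impossible when $p>0$.
\end{proof}

Let $H\subset X$ be an irreducible hypersurface. We call a component of $\mu^{-1}(H)$ {\em horizontal} if it dominates $\sK$. Horizontal components exist because $H$ is ample, and they dominate $H$ because $\mu$ is smooth.

\begin{lemma}\label{l.disc}
Let $\pi:Y\to X$ be a finite surjective morphism from a normal variety. Let $R\subset Y$ be a prime divisor with ramification index $e$, let $H=\pi(R)$, and let $Z$ be a horizontal component of $\mu^{-1}(H)$. Take a general point $y_0\in R$ and a general point $u_0\in Z$ over $\pi(y_0)$. Then there are local coordinates in which $\pi(t,z)=(t^e,z)$, with the following property. The pieces of members given by the fibers of $\rho$ near $u_0$ have as inverse images near $y_0$ discs of the form $z=\gamma(t^e)$, and the discs $z={\rm const}$ are among them. In particular, all these discs are stable under $(t,z)\mapsto(\zeta t,z)$ for $\zeta^e=1$.
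\end{lemma}

\begin{proof}
The divisor $\mu^*H$ is reduced and $Z\to\sK$ is \'etale at $u_0$. So the fiber of $\rho$ is immersed by $\mu$ at $u_0$, transversally to $H$. A general $(n-1)$-dimensional submanifold of $\sK$ through $\rho(u_0)$ then defines a foliation near $\mu(u_0)$ transversal to $H$. Choose coordinates $(s,z)$ with $H=\{s=0\}$ and with leaves $z={\rm const}$. Nearby members are graphs $z=\gamma(s)$. Near $y_0$, the map $\pi$ is a normal cover branched only along $H$, hence it is given by $s=t^e$.
\end{proof}

\section{Monodromy of the branches}\label{s.mono}

\begin{definition}\label{d.branch}
Let $\widehat X$ be the normalization of $X$ in the algebraic closure of $\C(X)$ in $\C(\sU)$. Then $\mu$ factors through a morphism $\nu:\sU\to\widehat X$ with irreducible general fibers. Let $\pi:Y\to X$ be the Galois closure of $\widehat X\to X$, with $Y$ normal and with group $G$. Let $\pi_i:Y\to\widehat X$, $i\in I$, be all the morphisms over $X$. We call the elements of $I$ {\em branches}. The group $G$ acts transitively on $I$ by $\pi_{gi}=\pi_i\circ g^{-1}$.

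For general $y\in Y$, identify $T_yY$ with $T_{\pi(y)}X$. The lines $\rd\mu(\ker\rd\rho_u)$ with $\nu(u)=\pi_i(y)$ sweep out an irreducible cone in $T_yY$. The spans of these cones form a distribution $D_i$ on $Y$, and $g_*D_i=D_{gi}$. For $J\subset I$, let $\sF_J$ be the smallest integrable distribution containing $D_i$ for all $i\in J$. We write $\sF_{ij}$ for $\sF_{\{i,j\}}$.

When $p=0$, the map $\nu$ is birational. We then put $r_i=\rho\circ\nu^{-1}\circ\pi_i:Y\dashrightarrow\sK$, and call the components of general fibers of $r_i$ the {\em $i$-curves}. They are the leaves of the line field $D_i$. Since the members are embedded and distinct, the line fields $D_i$ are distinct.
\end{definition}

The next statement is standard (compare Proposition 6.9 of \cite{Hw}).

\begin{proposition}\label{p.bracket}
$\sF_I=TY$. In particular, $|I|\geq2$ if $p=0$.
\end{proposition}

\begin{proof}
Being $G$-invariant, $\sF_I$ descends to a saturated integrable subsheaf $\sF\subset TX$, say of corank $c$. It is a subbundle outside a set of codimension at least 2. A general member avoids this set and lies in a leaf. The normal bundle of a foliation is flat along the leaves, so $\det(TX/\sF)$ has degree 0 on this member, and is therefore trivial. Thus $\sF$ is defined by a nonzero holomorphic $c$-form on $X$, which forces $c=0$.
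\end{proof}

The following proposition is the global input for all three steps. The self-intersection argument in the proof of (2) is taken from Propositions 6.5 and 6.6 of \cite{Hw}.

\begin{proposition}\label{p.mono}
The group $G$ has a set of generators such that each generator $\tau$ fixes a branch $j=j(\tau)$ with the following properties.
\begin{itemize}
\item[(1)] Every integrable distribution on $Y$ containing $D_j$ is $\tau$-invariant. In particular, $\sF_{ij}=\sF_{kj}$ whenever $k=\tau i$.
\item[(2)] If $p=0$, then $\tau$ maps a general $j$-curve onto itself, and $D_i+D_j$ is not integrable for any $i$ with $\tau i\neq i$.
\end{itemize}
\end{proposition}

\begin{proof}
Since $X$ is simply connected, purity of the branch locus shows that $G$ is generated by the inertia groups of the prime divisors of $Y$. Let $\tau$ belong to the inertia group of $R$. Put $H=\pi(R)$ and choose a horizontal component $Z$ of $\mu^{-1}(H)$. The closure $\widehat H$ of $\nu(Z)$ is a prime divisor over $H$, and $\widehat X\to X$ is unramified at its general point because $\mu^*H$ is reduced. As $G$ permutes transitively the prime divisors of $Y$ over $H$, there is $j$ with $\pi_j(R)=\widehat H$.

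Use the coordinates of Lemma \ref{l.disc}, with $\nu(u_0)=\pi_j(y_0)$. Then $\tau(t,z)=(\zeta t,z)$. Near $y_0$, the map $\pi_j$ is the composition of $\pi$ with a local section of $\widehat X\to X$. Hence $\tau j=j$ and $\partial/\partial t$ lies in $D_j$. An integrable distribution containing $\partial/\partial t$ is invariant under its flow, so the ratios of its Pl\"ucker coordinates are meromorphic functions independent of $t$. Such a distribution is $\tau$-invariant near $y_0$, hence on $Y$. This proves (1).

Let $p=0$. The discs $z={\rm const}$ lie on $j$-curves, are stable under $\tau$, and fill an open set. So the birational automorphism induced by $\tau$ on the variety of $j$-curves is the identity.

Suppose that $k=\tau i\neq i$ and that $\sF=D_i+D_j$ is integrable. By (1), we also have $\sF=D_k+D_j$. Let $C$ be a general $j$-curve. Since $r_k=r_i\circ\tau^{-1}$ and $\tau(C)=C$, the images $r_i(C)$ and $r_k(C)$ are dense in the same irreducible curve of $\sK$. Let $B$ be the smooth locus of this curve, let $W=\rho^{-1}(B)$, and let $S$ be the normalization of the closure of $\mu(W)$. As $\mu$ is \'etale, $\mu|_W$ is an immersion. So it lifts to a local biholomorphism from $W$ to the smooth locus of $S$. The members $C_a$, $a\in B$, thus lift to algebraically equivalent smooth curves in $S$ with trivial normal bundles. Their intersection numbers are zero, so they are pairwise disjoint.

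Now take a general $y\in C$, and regard $\pi_i(y)$ and $\pi_k(y)$ as points of $W$. They are distinct and have the same image in $X$. Since members are embedded, they lie on different fibers of $\rho$. The germ of $W$ at $\pi_i(y)$ is sent to the surface swept out by the $i$-curves meeting $C$ near $y$, which is the leaf of $\sF$ through $y$. The same holds for $k$. So the two germs have the same image in $X$, and the two points have the same image in $S$. This contradicts the disjointness.
\end{proof}

From now on, a {\em generator} of $G$ means one of those in Proposition \ref{p.mono}. If $p=0$, every branch is moved by some generator, because $G$ is transitive and $|I|\geq2$.

\section{Web charts and smoothness}\label{s.smooth}

\begin{definition}\label{d.chart}
A {\em web chart} is a connected open set $O\subset X$ with Nash coordinate systems $(t_\alpha,u_\alpha):O\to\C\times\C^{n-1}$, $1\leq\alpha\leq q$, each biholomorphic onto a convex domain, such that
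\begin{itemize}
\item[(i)] each fiber of $u_\alpha$ is contained in a member;
\item[(ii)] the vector fields $\xi_\alpha=\partial/\partial t_\alpha$ are pairwise independent at each point;
\item[(iii)] any $q-1$ of them, together with their iterated brackets, span the tangent space at each point.
\end{itemize}
The fiber $P_\alpha(x)$ of $u_\alpha$ through $x$ is called a {\em plaque}. Small balls in a web chart are again web charts, and we always shrink web charts to web charts.
\end{definition}

\begin{proposition}\label{p.chart}
There is a dense Zariski open subset $X^o\subset X$ which is covered by web charts.
\end{proposition}

\begin{proof}
If $p=0$, take the foliations $D_i$, $i\in I$. Given $i$, choose a generator $\tau$ with $k=\tau i\neq i$ and put $j=j(\tau)$. Then $j\neq i$ and $D_i\subset\sF_{kj}$. So $\sF_{I\setminus\{i\}}=\sF_I=TY$, which gives (iii) on a Zariski open set.

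If $p>0$, Lemma \ref{l.vary} gives two finite sets of members through a general point $x$, with pairwise distinct tangent directions, each set spanning $\sum_iD_i$ at $x$. Include each of these members in a foliation near $x$ by restricting the family to a general $(n-1)$-dimensional subvariety of $\sK$. After the removal of any one foliation, the others still span $\sum_iD_i$. Now apply Proposition \ref{p.bracket}.
\end{proof}

\begin{lemma}\label{l.spread}
Let $V$ be a nonempty open subset of a web chart $O$. Suppose that $x\in V$ whenever two of the plaques through $x$ meet $V$. Then $V=O$.
\end{lemma}

\begin{proof}
The complement $F=O\setminus V$ is the union of the closed sets
$$F_\alpha=\{x\in O:\ P_\beta(x)\subset F\mbox{ for all }\beta\neq\alpha\}.$$
If $F$ is nonempty, so is its boundary $\partial F$ in $O$. Then there are an index $\alpha$ and a connected open set $O'$ with $\emptyset\neq\partial F\cap O'\subset F_\alpha$. A path in $O'$ which starts in $F$ and runs in a plaque of index $\beta\neq\alpha$ cannot leave $F$, since it would pass through a point of $F_\alpha$. By (iii) and the Chow--Rashevskii theorem, any two points of $O'$ are joined by a chain of such paths. Hence $O'\subset F$, although $O'$ meets $\partial F$. This is a contradiction.
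\end{proof}

In the rest of this section, $O$ is a web chart and $\varphi:O\to\C^M$ is a continuous injective map sending germs of plaques into algebraic curves.

\begin{lemma}\label{l.image}
\begin{itemize}
\item[(1)] The Zariski closure $C'_\alpha(x)$ of $\varphi(P_\alpha(x))$ is an irreducible curve.
\item[(2)] For $\alpha\neq\beta$, the points $x$ with $C'_\alpha(x)\neq C'_\beta(x)$ are dense in $O$.
\item[(3)] For each $e$, the set $\{x:\deg C'_\alpha(x)\leq e\}$ is closed in $O$.
\end{itemize}
\end{lemma}

\begin{proof}
When a disc is mapped continuously and injectively into an algebraic curve, only finitely many points go to singular points. Their complement is connected, so the disc is mapped into one irreducible component. Overlapping discs give the same irreducible curve. This proves (1).

For all but finitely many $x$ in a plaque of index $\alpha$, the curve $C'_\alpha(x)$ is smooth at $\varphi(x)$. By invariance of domain, a small disc about $x$ in $P_\alpha(x)$ is then mapped onto a neighborhood of $\varphi(x)$ in this curve. By injectivity, $P_\beta(x)$ cannot be mapped into the same curve. This proves (2).

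Statement (3) follows from the compactness of the space of 1-cycles of degree at most $e$ in $\BP^M$.
\end{proof}

The value $\varphi(x)$ is an intersection point of two image curves, and each of them is determined by finitely many of its points. The next lemma makes this dependence holomorphic.

\begin{lemma}\label{l.rule}
After shrinking $O$, there is an integer $r$ with the following property. Let $x\in O$ and $\alpha\neq\beta$. Take any distinct points $x_1,\dots,x_r\in P_\alpha(x)$ and any distinct points $x_{r+1},\dots,x_{2r}\in P_\beta(x)$. Then there is a holomorphic map $F$, defined near $(\varphi(x_1),\dots,\varphi(x_{2r}))$, such that
$$\varphi(x')=F(\varphi(x'_1),\dots,\varphi(x'_{2r}))$$
for all configurations $(x',x'_1,\dots,x'_{2r})$ of the same kind close to the given one.
\end{lemma}

\begin{proof}
By Lemma \ref{l.image} (3) and Baire's theorem, we may assume that all $C'_\alpha(x)$ have degree at most $e$. Put $r=e^2+1$. Let $c_\alpha(x)$ be the space of polynomials of degree at most $e$ vanishing on $C'_\alpha(x)$. Its zero set is $C'_\alpha(x)$. By B\'ezout's theorem, $c_\alpha(x)$ is the kernel of the evaluation at $\varphi(x_1),\dots,\varphi(x_r)$, for any $r$ distinct points of $P_\alpha(x)$. The rank of the evaluation is lower semicontinuous in $x$, so we may assume that it is constant. Selecting a maximal independent set of evaluations, we see that $c_\alpha(x')$, as a point of a Grassmannian ${\rm Gr}_\alpha$, is a holomorphic function of $\varphi(x'_1),\dots,\varphi(x'_r)$. In particular, $c_\alpha$ is continuous.

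It remains to express $\varphi$ holomorphically in terms of $c_\alpha$ and $c_\beta$ after shrinking $O$. Consider
$$\sigma=(c_\alpha,c_\beta,\varphi):O\to{\rm Gr}_\alpha\times{\rm Gr}_\beta\times\C^M.$$
Shrink $O$ so that the Zariski closure $T$ of $\sigma(O)$ is as small as possible. Then the inverse image of any proper Zariski closed subset of $T$ is nowhere dense. In particular, $T$ is irreducible. Every point $(c,c',w)\in T$ has $w$ in the zero sets of $c$ and $c'$. By Lemma \ref{l.image} (2), the projection $T\to{\rm Gr}_\alpha\times{\rm Gr}_\beta$ has a nonempty finite fiber. So it is an immersion on a smooth dense Zariski open subset of $T$. Shrink $O$ so that $\sigma(O)$ lies in a small piece of this subset. On that piece, $w$ is the restriction of a holomorphic function of $(c,c')$. Repeat this for each pair $\alpha,\beta$.
\end{proof}

\begin{definition}\label{d.formula}
Let $O'\subset O$ be open. A {\em formula at $x\in O$ supported in $O'$} is an identity
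\begin{equation}\label{e.formula}
\varphi(x')=F\big(\varphi(g_1(x',s)),\dots,\varphi(g_m(x',s))\big),
\end{equation}
valid for $(x',s)$ near a point $(x,s^0)\in O\times\C^l$, where $F$ and the $g_k$ are holomorphic and the $g_k$ take values in $O'$. It is {\em submersive} if each map $s\mapsto g_k(x,s)$ has rank $n$ at $s^0$.
\end{definition}

\begin{lemma}\label{l.formula}
Let $O$ be as in Lemma \ref{l.rule} and let $O'\subset O$ be nonempty and open. Then every point of $O$ has a submersive formula supported in $O'$.
\end{lemma}

\begin{proof}
First let $x\in O'$. Start with the trivial formula $\varphi(x')=\varphi(x')$. Suppose that we have a formula in which all $g_k(x,\cdot)$ have rank at least $b$, where $b<n$. Moving $s^0$ slightly, we may assume that these ranks are locally constant. If $g_k(x,\cdot)$ has rank $b$, its image is a germ of a $b$-dimensional submanifold $S_k$. By (iii), no $q-1$ of the vector fields are everywhere tangent to $S_k$. So two of them, say $\xi_\alpha$ and $\xi_\beta$, are not tangent to $S_k$ on a dense open subset. Moving $s^0$ again, we may assume that $g_k(x,s^0)$ lies in this subset for each such $k$.

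Use Lemma \ref{l.rule} to express $\varphi(g_k(x',s))$ through the values of $\varphi$ at the points
$$\exp(s'_a\xi_\alpha)\,g_k(x',s),\qquad \exp(s''_a\xi_\beta)\,g_k(x',s),\qquad 1\leq a\leq r.$$
Here $s'_a$ and $s''_a$ are new parameters with small distinct base values. The new points lie in $O'$, and each has rank at least $b+1$ as a function of the parameters. After at most $n$ steps we reach a submersive formula.

So the set $V$ of points having a submersive formula supported in $O'$ is nonempty, and it is clearly open. Suppose that two plaques through $x$ meet $V$. Choose $r$ distinct points of $V$ on each. They are obtained from $x$ by the flows of the two vector fields for fixed times, so they move holomorphically with $x$. Substituting their formulas into Lemma \ref{l.rule} shows that $x\in V$. By Lemma \ref{l.spread}, $V=O$.
\end{proof}

We now complete \textsf{Step 1}. The averaging argument below follows J\'arai \cite{Ja}, and Lemma \ref{l.formula} supplies the compactness which that argument needs.

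\begin{proposition}\label{p.smooth}
The map $\varphi$ is a $C^\infty$ immersion on some nonempty open subset of $O$.
\end{proposition}

\begin{proof}
Shrink $O$ as in Lemma \ref{l.rule}, and take a closed coordinate ball $B\subset O$ with interior $O'$. At each $x\in B$, choose a submersive formula \eqref{e.formula} supported in $O'$. Restrict it to a product $B_x\times S_x$ of closed balls. We take these so small that each $g_k(x',\cdot)$ is part of a coordinate system on $S_x$, and that the arguments of $F$ stay in a convex subset of its domain. Let $\chi\geq0$ be a smooth function with integral 1 supported in the interior of $S_x$. A change of variables gives
\begin{equation}\label{e.average}
\int\chi(s)\,\psi(x',s)\,f(g_k(x',s))\,\rd s=\int_{O'}\widetilde\psi(x',w)\,f(w)\,\rd w,
\end{equation}
where $\widetilde\psi$ has compact support in $w$ and is of class $C^l$ if $\psi$ is. Thus for bounded measurable $f$ and $\psi$ of class $C^l$, the left side is of class $C^l$ in $x'$. The same holds with additional parameters in $\psi$.

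We first show that $\varphi$ is Lipschitz on $B$. Let $\omega$ be its modulus of continuity on $B$. For $x',x''\in B_x$, subtract the two instances of \eqref{e.formula} and integrate to get
$$\varphi(x')-\varphi(x'')=\sum_{k=1}^m\int\chi(s)A_k(x',x'',s)\big(\varphi(g_k(x',s))-\varphi(g_k(x'',s))\big)\,\rd s.$$
The matrices $A_k$ are averages of partial derivatives of $F$ along segments, so they are continuous. Approximate them uniformly within $\epsilon$ by smooth matrices. By \eqref{e.average}, the smooth part contributes at most $C_\epsilon|x'-x''|$. The error is at most $m\epsilon\,\omega(L|x'-x''|)$, where the integer $L$ is a Lipschitz constant for the $g_k$. Finitely many of the interiors of the $B_x$ cover $B$, and $\omega(L\delta)\leq L\omega(\delta)$ because $B$ is convex. Hence, for all small $\delta$,
$$\omega(\delta)\leq C_\epsilon\delta+C\epsilon\,\omega(\delta),$$
with $C$ independent of $\epsilon$. Taking $C\epsilon=1/2$ gives the Lipschitz bound.

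So the real derivative $D\varphi$ exists almost everywhere on $O'$ and is bounded. By submersivity, for each $x'\in O'$ and almost every $s$, the map $\varphi$ is differentiable at all the points $g_k(x',s)$. By \eqref{e.formula}, it is differentiable at $x'$, and
$$D\varphi(x')=\sum_k\int\chi(s)\,\partial_kF(\varphi\circ g_1,\dots,\varphi\circ g_m)\,D\varphi(g_k(x',s))\,D_{x'}g_k\,\rd s.$$
If $\varphi$ is of class $C^l$ on $O'$, where $l\geq0$, then \eqref{e.average} shows that $D\varphi$ is of class $C^l$. Thus $\varphi$ is $C^\infty$ on $O'$. Being injective, it is an immersion where its rank is maximal.
\end{proof}

\section{Holomorphicity}\label{s.hol}

In the case of a web, a map which is neither holomorphic nor antiholomorphic along a branch will give rise to a formal dilation of the web. We first show that such dilations do not exist.

\begin{lemma}\label{l.multiplier}
Assume that $p=0$. Let $\tau$ be a generator, $j=j(\tau)$ and $k=\tau i\neq i$. For a dense set of points $y\in Y$, the following holds. Let $S$ be the germ at $y$ of the leaf of $\sF_{ij}=\sF_{kj}$, and let $h$ be a formal automorphism of $(S,y)$ preserving each of $D_i,D_j,D_k$. Then the eigenvalue of $\rd h_y$ on $D_j$ is a root of unity.
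\end{lemma}

\begin{proof}
For general $y$, let $\gamma_i(y)$ be the image under $r_j$ of the germ at $y$ of the $i$-curve. It is a smooth germ of a curve in $\sK$ at $r_j(y)$. Define $\gamma_k(y)$ similarly. By Proposition \ref{p.mono}, neither $D_i+D_j$ nor $D_k+D_j$ is integrable. So the tangent directions of $\gamma_i(y)$ and $\gamma_k(y)$ are nonconstant along a general $j$-curve.

We claim that $\gamma_i$ and $\gamma_k$ do not coincide identically. Suppose they do, and consider the surface germ $\Sigma=r_j^{-1}(\gamma_i(y))$ at a general point $y$. For each $y'$ near $y$ on the $i$-curve through $y$, the germ of the $k$-curve at $y'$ lies in $\Sigma$. These curves fill $\Sigma$, so $\Sigma$ is an integral surface of $D_k+D_j$. This contradicts non-integrability.

Fix $l\geq1$ such that the $l$-jets of $\gamma_i$ and $\gamma_k$ differ at a general point, and use the same symbols for these jets. Let $C$ be a general $j$-curve, lying over $a\in\sK$. Then $\gamma_i$ and $\gamma_k$ are distinct nonconstant rational maps from $C$ to the variety of $l$-jets of smooth curves at $a$. Since $r_j\circ\tau=r_j$, we have $\gamma_k=\gamma_i\circ\tau^{-1}$. Since $\tau(C)=C$, the two maps dominate the same irreducible curve $E$. For all but finitely many $y\in C$, the points $\gamma_i(y)$ and $\gamma_k(y)$ are distinct smooth points of $E$, and both maps are unramified at $y$. Take such a point $y$.

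The image $Q=r_j(S)$ is a germ of a submanifold of $\sK$, and $E$ lies in the subvariety $J_Q$ of jets of curves in $Q$. As $h$ preserves $D_j$, it induces a formal automorphism of $Q$, hence an algebraic automorphism $h_Q$ of $J_Q$. As $h$ preserves $D_i$ and $D_k$, we have formal identities at $y$
$$h_Q\circ\gamma_i=\gamma_i\circ h|_C,\qquad h_Q\circ\gamma_k=\gamma_k\circ h|_C.$$
Therefore $h_Q$ preserves $E$. It fixes the two distinct points $\gamma_i(y)$ and $\gamma_k(y)$, and its derivative at both is the eigenvalue $\theta$ in question. If the smooth projective model of $E$ has positive genus, an automorphism with a fixed point has finite order. If it is $\BP^1$, the derivatives at two fixed points are reciprocal, so $\theta^2=1$.
\end{proof}

\begin{proposition}\label{p.hol}
Let $O\subset X$ be open and let $\varphi:O\to\C^M$ be an injective $C^\infty$ immersion sending germs of members into algebraic curves. Then $\varphi$ is holomorphic or antiholomorphic on some nonempty open subset.
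\end{proposition}

\begin{proof}
Shrink $O$ and identify it with an open subset of $Y$ on which all $D_i$ and $\sF_J$ are subbundles, each $\sF_J$ being spanned at every point by iterated brackets. Write the complexified tangent bundle as $TO\oplus\overline{TO}$, and let $\sN$ consist of the complex tangent vectors annihilating all components of $\varphi$. Smooth sections of $\sN$ are closed under brackets. Since $\varphi$ is an immersion,
\begin{equation}\label{e.N}
\sN\cap\overline{\sN}=0.
\end{equation}
Call a branch $i$ {\em holomorphic} if $\overline{D_i}\subset\sN$, and {\em antiholomorphic} if $D_i\subset\sN$. We claim that, after shrinking $O$, every branch is of one of these two types.

The proposition follows from the claim. Indeed, if $i$ and $j$ have the same type, then taking brackets shows that every $k$ with $D_k\subset\sF_{ij}$ has that type. Let $\tau$ be a generator and $j=j(\tau)$. By Proposition \ref{p.mono} (1), a branch $i$ has the type of $j$ if and only if $\tau i$ does. So $i$ and $\tau i$ have the same type. By transitivity, all branches have the same type. Since $\sF_I=TO$, we get $\overline{TO}\subset\sN$ or $TO\subset\sN$, as required.

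To prove the claim, note that $\rd\varphi$ sends the tangent line of a smooth germ of a member onto a complex line. This is clear at the points which go to smooth points of the image curve, and it follows at the others by continuity.

\smallskip
{\em Case $p>0$.} At a point of $O$, write $\rd\varphi(v)=Av+B\overline v$ with complex matrices $A,B$. For $v$ in the irreducible cone spanning $D_i$, we have $Av\wedge B\overline v=0$. By polarization, $Av\wedge B\overline w=0$ for all $v,w$ in this cone. If neither $A|_{D_i}$ nor $B|_{\overline{D_i}}$ vanished, then $\rd\varphi(D_i)$ would lie in one complex line. This is impossible, since $D_i$ has rank at least 2 by Lemma \ref{l.vary}. So exactly one of the two vanishes at each point. By connectedness, it is the same one everywhere.

\smallskip
{\em Case $p=0$.} Let $\xi_i$ be a holomorphic frame of $D_i$. The line bundle $\sN\cap(D_i\oplus\overline{D_i})$ has a smooth frame
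$$L_i=a_i\xi_i+b_i\overline{\xi_i},$$
and $|a_i|\neq|b_i|$ by \eqref{e.N}. Shrink $O$ so that each $a_i$ and each $b_i$ vanishes either identically or nowhere. Suppose that $a_ib_i\neq0$ for some $i$. Choose a generator $\tau$ with $k=\tau i\neq i$ and put $j=j(\tau)$. Replacing $\varphi$ by $\overline\varphi$ if necessary, we may assume that $b_j\neq0$. Normalize so that $b_i=b_j=1$.

Let $S$ be a local leaf of $\sF_{ij}=\sF_{kj}$ and put $\sN_S=\sN\cap(TS\oplus\overline{TS})$. If $\xi,\xi'$ are holomorphic vector fields and $\eta,\eta'$ are smooth vector fields of type $(1,0)$, then
\begin{equation}\label{e.bracket}
[\overline\xi+\eta,\ \overline{\xi'}+\eta']\equiv\overline{[\xi,\xi']}\quad\mbox{modulo fields of type }(1,0).
\end{equation}
So $L_i,L_j$ and their iterated brackets project onto $\overline{TS}$. On the other hand, $\sN_S$ has rank at most $\dim S$ by \eqref{e.N}. Thus $\sN_S$ is spanned by these vector fields and projects isomorphically to $\overline{TS}$. In particular $b_k\neq0$, and we normalize so that $b_k=1$. By the same argument, $\sN_S$ is also spanned by $L_k,L_j$ and their iterated brackets.

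Suppose that $a_j=0$. The vector fields $\overline\xi+f\xi_i$, with $\xi$ holomorphic and $f$ smooth, form a Lie algebra containing $L_i$ and $L_j$. Hence $\sN_S\subset D_i\oplus\overline{TS}$. Likewise $\sN_S\subset D_k\oplus\overline{TS}$. As $D_i\neq D_k$, this gives $a_i=0$, a contradiction.

So $a_j\neq0$. By the conjugate of \eqref{e.bracket}, $\sN_S$ also projects isomorphically to $TS$. In particular $a_k\neq0$. Choose $y\in O$ as in Lemma \ref{l.multiplier}, let $S$ be the leaf through $y$, and take holomorphic coordinates $z$ on $S$ centered at $y$. The bundle $\sN_S$ has a frame
$$\frac{\partial}{\partial\overline z_b}+\sum_cm_{bc}\frac{\partial}{\partial z_c},$$
with $(m_{bc})$ invertible. These fields commute, since their brackets are sections of $\sN_S$ of type $(1,0)$.

Pass to Taylor series at $y$, treating $z$ and $w=\overline z$ as independent variables. By the formal Frobenius theorem, the frame is tangent to a formal graph $z=g(w)$, with $g(0)=0$ and $g$ invertible. The Taylor series of $L_i,L_j,L_k$ are then tangent to this graph as well. So the formal antiholomorphic map $\sigma(z)=g(\overline z)$ preserves $D_i,D_j,D_k$, and $\rd\sigma_y(\xi_j)=a_j(y)\xi_j$. Its square $h=\sigma\circ\sigma$ is a formal holomorphic automorphism preserving the three line fields. The eigenvalue of $\rd h_y$ on $D_j$ is $|a_j(y)|^2\neq1$. This contradicts Lemma \ref{l.multiplier} and proves the claim.
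\end{proof}

\section{Algebraicity}\label{s.alg}

\begin{definition}\label{d.fields}
Let $O$ be an open subset of a smooth variety, with Nash coordinates $(t,u)=(t,u_1,\dots,u_r)$ mapping it onto a convex domain. Call the fibers of $u$ plaques. Let $\Omega$ be an algebraic closure of the field of meromorphic functions on $O$. Meromorphic vector fields extend uniquely to derivations of $\Omega$. Let $\kappa\subset\Omega$ be the kernel of $\partial_t$, an algebraically closed subfield. Let $A$ be the algebraic closure of $\kappa(t)$ in $\Omega$. The field $A$ contains all Nash functions. It is stable under the coordinate vector fields, hence under all Nash vector fields.
\end{definition}

Recall that elements of a differential field are linearly dependent over its constants exactly when their Wronskian vanishes. Thus two holomorphic functions on $O$ are algebraically dependent over $\kappa$ exactly when the Wronskian of some finite set of monomials in them vanishes identically. By Baire's theorem, this happens exactly when they are algebraically dependent over $\C$ on every plaque. In particular, a holomorphic function lies in $A$ if and only if it is algebraic on every plaque. Also, a holomorphic map $\psi:O\to\C^M$ with $\partial_t\psi\not\equiv0$ which sends plaques into algebraic curves satisfies $\td(\psi/\kappa)=1$.

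For a subfield $\Lambda\subset\Omega$, put
$$T_\Lambda=\{w\in\Omega^M:\ \rd P_\psi(w)=0\mbox{ for all polynomials }P\mbox{ over }\Lambda\mbox{ with }P(\psi)=0\}.$$
This is the tangent space of the locus of $\psi$ over $\Lambda$. It has dimension $\td(\psi/\Lambda)$, and it decreases as $\Lambda$ grows. For $\psi$ as above, $T_\kappa=\Omega\,\partial_t\psi$.

\begin{lemma}\label{l.jacobi}
Let $\psi:O\to\C^M$ be holomorphic with $\td(\psi/\kappa)=1$, and let $\Lambda\subset\kappa$ be a subfield. Put
$$V=\Big\{v\in\Omega^r:\ \sum_bv_b\frac{\partial\psi}{\partial u_b}\in T_\Lambda\Big\}.$$
If some ratio of Pl\"ucker coordinates of $V$ lies in $A$ but not in $\kappa$, then $\psi\in A^M$.
\end{lemma}

\begin{proof}
Let $P$ be a polynomial over $\Lambda$ with $P(\psi)=0$. Let $P_b$ be obtained by applying $\partial/\partial u_b$ to its coefficients. Then $P_b$ is a polynomial over $\kappa$, and $\rd P_\psi(\partial\psi/\partial u_b)=-P_b(\psi)$. So $V$ is defined by linear equations over $\kappa(\psi)$, and the given ratio $f$ lies in $\kappa(\psi)$. As $f$ is transcendental over $\kappa$, the components of $\psi$ are algebraic over $\kappa(f)\subset A$.
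\end{proof}

In the rest of this section, $O$ is a web chart and $\varphi:O\to\C^M$ is a holomorphic immersion sending germs of members into algebraic curves. Let $\kappa_\alpha\subset A_\alpha$ be the fields attached to $(t_\alpha,u_\alpha)$. If $p=0$, we index the foliations by $I$, as in the proof of Proposition \ref{p.chart}.

The case $p>0$ rests on the principle, used in \cite{HM}, that a point of a curve can be recognized from the deformations of the curve which fix it.

\begin{proposition}\label{p.positive}
If $p>0$, then $\varphi\in A_\alpha^M$ for all $\alpha$.
\end{proposition}

\begin{proof}
Near any point of $\mu^{-1}(O)$, take Nash coordinates $(t,u)$ on $\sU$ with $u$ pulled back from $\sK$. Apply Lemma \ref{l.jacobi} to $\psi=\varphi\circ\mu$ and $\Lambda=\kappa$. Since $\rd\varphi$ is injective, $V$ is the subspace $\rd\rho(\ker\rd\mu)$. This subspace is algebraic, and it depends on $t$ by Lemma \ref{l.vary} (2). Hence $\varphi$ is algebraic along every germ of a member.
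\end{proof}

For a web there are no such deformations. We have instead the following alternative, which Example \ref{e.flag} shows cannot be improved by local arguments.

\begin{proposition}\label{p.pair}
Assume that $p=0$ and that $D_i+D_j$ is not integrable. Then $\varphi\in A_i^M$ or $\varphi\in A_j^M$.
\end{proposition}

\begin{proof}
The field $A_j$ is stable under $\xi_i$, and its field of constants is $\Lambda=A_j\cap\kappa_i$. By the Wronskian criterion, $A_j$ and $\kappa_i$ are linearly disjoint over $\Lambda$.

We first show that $d=\td(\varphi/\Lambda)$ is at most 2. Choose finite tuples $a$ in $A_j$ and $b$ in $\kappa_i$ such that $\varphi$ has transcendence degree at most 1 over each of $\Lambda(a)$ and $\Lambda(b)$. Put $d_a=\td(a/\Lambda)$ and $d_b=\td(b/\Lambda)$. Then
\begin{align*}
d_a+d_b=\td(a,b/\Lambda)&\leq d+\td(a/\Lambda(\varphi))+\td(b/\Lambda(\varphi))\\
&\leq d+(d_a+1-d)+(d_b+1-d).
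\end{align*}
This gives $d\leq2$.

Suppose that $\varphi\notin A_j^M$. Then $T_{A_j}$ is nonzero, so it equals $T_{\kappa_j}=\Omega\,\xi_j\varphi$. The space $T_\Lambda$ contains both $T_{A_j}$ and $T_{\kappa_i}=\Omega\,\xi_i\varphi$. As $d\leq 2$, it is spanned by $\xi_i\varphi$ and $\xi_j\varphi$. Now apply Lemma \ref{l.jacobi} in the coordinates $(t_i,u_i)$. Since $\rd\varphi$ is injective, $V$ is the line spanned by the vector $\xi_ju_i$, whose entries are Nash. If all ratios of these entries were independent of $t_i$, then $D_i+D_j$ would be integrable. So the lemma gives $\varphi\in A_i^M$.
\end{proof}

The next lemma is a theorem of Merker \cite{Me}, which extends one of Sharipov and Sukhov \cite{SS}. We include a short proof.

\begin{lemma}\label{l.separate}
Let $J$ be a set of indices such that the $\xi_\alpha$, $\alpha\in J$, and their iterated brackets span the tangent space at a general point. If $\varphi\in A_\alpha^M$ for all $\alpha\in J$, then $\varphi$ is Nash.
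\end{lemma}

\begin{proof}
Let $\mathcal D$ be the countable set of all partial derivatives, of order $\geq0$, of the components of $\varphi$ in fixed Nash coordinates. Each $f\in\mathcal D$ lies in $A_\alpha$ for $\alpha\in J$. Take a minimal set of monomials in $t_\alpha$ and $f$ with vanishing Wronskian. Cramer's rule gives a relation
\begin{equation}\label{e.relation}
\sum c_{ab}\,t_\alpha^af^b=0,\qquad \xi_\alpha c_{ab}=0,
\end{equation}
in which one coefficient is 1, and the others are quotients of polynomials in elements of $\mathcal D$ with Nash coefficients. Choose $x\in O$ where the bracket condition holds and none of the countably many denominators vanishes.

For $\alpha_1,\dots,\alpha_m\in J$, consider the germ of a Nash map
$$g_m(s_1,\dots,s_m)=\exp(s_m\xi_{\alpha_m})\cdots\exp(s_1\xi_{\alpha_1})\,x.$$
We claim that $f\circ g_m$ is Nash for all $f\in\mathcal D$. This is trivial for $m=0$. Assume it for $m-1$, and compose \eqref{e.relation}, for $\alpha=\alpha_m$, with $g_m$. The functions $c_{ab}\circ g_m=c_{ab}\circ g_{m-1}$ are Nash, and $t_\alpha\circ g_m=t_\alpha\circ g_{m-1}+s_m$. As $s_m$ is a new variable, we obtain a nontrivial equation for $f\circ g_m$ with Nash coefficients. This proves the claim.

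If $g_m$ has generic rank less than $n$, then some $\xi_\alpha$, $\alpha\in J$, is not tangent to its image, and we can increase the rank by one more step. So some $g_m$ has generic rank $n$. Composing with a local Nash section of $g_m$ shows that $\varphi$ is Nash on an open subset, hence on $O$.
\end{proof}

\begin{proposition}\label{p.alg}
The map $\varphi$ is Nash.
\end{proposition}

\begin{proof}
If $p>0$, combine Proposition \ref{p.positive} and Lemma \ref{l.separate}. Let $p=0$, and put
$$J=\{i\in I:\ \varphi\in A_i^M\},\qquad J'=\{i\in I:\ D_i\subset\sF_J\}\supset J.$$
By Propositions \ref{p.mono} (2) and \ref{p.pair}, $J$ is nonempty. Let $\tau$ be a generator and $j=j(\tau)$. If $j\in J$, then $\sF_J$ is $\tau$-invariant by Proposition \ref{p.mono} (1), so $\tau J'=J'$. If $j\notin J$, then every branch moved by $\tau$ lies in $J$, by Propositions \ref{p.mono} (2) and \ref{p.pair}. So again $\tau J'=J'$. By transitivity $J'=I$. Hence $\sF_J=\sF_I=TY$, and Lemma \ref{l.separate} applies.
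\end{proof}

\section{Proof of Theorem \ref{t.main}}\label{s.proof}

It remains to pass from a small open set to the whole of $U$.

\begin{proof}[Proof of Theorem \ref{t.main}]
Let $O\subset U\cap X^o$ be a web chart on which $\varphi$ is injective and takes values in an affine chart $\C^M$. By Propositions \ref{p.smooth}, \ref{p.hol} and \ref{p.alg}, one of $\varphi$ and $\overline\varphi$ is Nash on a nonempty open subset of $O$. Both maps satisfy the hypotheses, so we may suppose that it is $\varphi$. Let $V\subset O$ be the set of points near which $\varphi$ is Nash. We will show that $V=O$ by Lemma \ref{l.spread}.

Suppose that two plaques $P_\alpha(x)$ and $P_\beta(x)$ meet $V$. Near a point of $V$, the map $(u_\alpha,\varphi)$ takes values in an $n$-dimensional algebraic variety, whose general fibers over $\C^{n-1}$ are curves of bounded degree. The same holds for $\beta$. Together with Lemma \ref{l.image} (3), this bounds the degrees of $C'_\alpha(x')$ and $C'_\beta(x')$ by some $e$, for all $x'$ in a small ball $O'$ about $x$.

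On each of the two plaques through $x'$, choose $e^2+1$ distinct points of $V$ which are Nash functions of $x'$. Evaluation of polynomials of degree at most $e$ at their images gives two matrices with Nash entries. Take bases of their kernels over the fraction field $\Lambda$ of the ring of Nash functions on $O'$. We obtain polynomials in $\Lambda[w_1,\dots,w_M]$ whose common zero set, for $x'$ outside a proper analytic subset, is $C'_\alpha(x')\cap C'_\beta(x')$. This set contains $\varphi(x')$, and it is finite for a dense set of $x'$ by Lemma \ref{l.image} (2). So the ideal of these polynomials is zero-dimensional, and it contains a nonzero element of $\Lambda[w_b]$ for each $b$.

Thus, outside a proper analytic subset, each component of $\varphi$ is a continuous root of a nonzero polynomial over $\Lambda$, which we may take to be square-free. Such a root is holomorphic off the discriminant. By Riemann's extension theorem, $\varphi$ is holomorphic on $O'$, and it is Nash. Hence $x\in V$, and Lemma \ref{l.spread} gives $V=O$.

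We have shown that near each point of $U\cap X^o$, one of $\varphi$ and $\overline\varphi$ is Nash. They cannot both be, and $U\cap X^o$ is connected, so it is the same one everywhere. By continuity it is holomorphic on $U$. By the identity theorem, its whole graph lies in the $n$-dimensional Zariski closure of any of its germs.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.top}]
The manifold $X$ is uniruled with Picard number 1, so it is Fano. Apply Theorem \ref{t.main} to a covering component of its variety of lines. Replacing $X'$ by its complex conjugate in $\BP^N$ if necessary, we may assume that $\varphi$ is holomorphic. Being a homeomorphism, it is biholomorphic. For biholomorphic maps, the assertion is Theorem 1.1 of \cite{Hw}.
\end{proof}

\section{Extension to rational maps}\label{s.ext}

\begin{lemma}\label{l.two}
Assume that $p=0$, that the members are rational, and that $\sK$ is not uniruled. Then for each irreducible hypersurface $H\subset X$, the horizontal components of $\mu^{-1}(H)$ have total degree at least 2 over $H$.
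\end{lemma}

\begin{proof}
Otherwise there is just one horizontal component $Z$, and it is birational to $H$. Let $\overline\sK$ be the closure of $\sK$ in the Chow variety. Let $\overline\sU$ be the normalization of the closure of the universal family in $\overline\sK\times X$. The morphism $\overline\sU\to X$ has degree $|I|\geq2$ and is unramified at a general point of $Z$. So another prime divisor $E\subset\overline\sU$ dominates $H$. Since $E$ does not dominate $\overline\sK$, it is covered by components of fibers of $\overline\sU\to\overline\sK$. Their images in $X$ are components of limits of rational curves, hence rational curves. Thus $H$ is uniruled, and so is $Z$. As $Z\to\sK$ is dominant and generically finite, $\sK$ is uniruled, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.ext}]
By Theorem \ref{t.main}, we may assume that $\varphi$ is Nash. Let $\Gamma$ be the normalization of $X$ in the function field of the Zariski closure of the graph. We have a finite morphism $\pi:\Gamma\to X$ and a rational map $\Phi:\Gamma\dashrightarrow\BP^M$ such that $(\pi,\Phi)$ is generically injective. The map $\Phi$ is an immersion at a general point, and $\Phi=\varphi\circ\pi$ on some open subset $U_0\subset\Gamma$.

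The rational curves of least degree on $X'$ form a closed subset $\sR$ of the Chow variety. By bend-and-break, only finitely many of them pass through two given distinct points (\cite{Ko}, II.5).

We first check that $\Phi$ sends lifted germs of members into curves of $\sR$. Let $\Gamma^o$ be the Zariski open set where $\pi$ is \'etale and $\Phi$ is regular. A point of $\sU\times_X\Gamma^o$ determines a lifted germ. The condition that $\Phi$ send this germ into a curve of $\sR$ is Zariski closed, because $\sR$ is projective. It holds over $U_0$. Each component of $\sU\times_X\Gamma^o$ dominates $\Gamma^o$, since $\mu$ is smooth. So the condition holds everywhere.

Suppose that $\pi$ is not an isomorphism. As $X$ is simply connected, $\pi$ is ramified along a prime divisor $R$. Use the coordinates of Lemma \ref{l.disc}, now with $e\geq2$. Take a general point $y=(t,z)$ close to $y_0$, and put $y'=(\zeta t,z)$ with $\zeta^e=1$, $\zeta\neq1$. Then $\pi(y)=\pi(y')$, so $\Phi(y)\neq\Phi(y')$. Each disc of Lemma \ref{l.disc} through $y$ also contains $y'$. Its image therefore lies in a curve of $\sR$ through $\Phi(y)$ and $\Phi(y')$. Moreover, distinct germs at $y$ have distinct images, since $\Phi$ is an embedding near $y$.

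In case (1), infinitely many such discs pass through $y$. A curve has only finitely many branches at $\Phi(y)$, so we get infinitely many curves of $\sR$ through two distinct points. In case (2), Lemma \ref{l.two} provides two choices of $u_0$, hence two such discs through $y$. We get two distinct lines through two distinct points. Both conclusions are absurd. So $\Gamma=X$ and $\Phi$ is the required extension.

Finally, assume that $p>0$ and that the members and the image curves are lines. Let $C=C_a$ be a general member. The map $\Phi$ is regular along $C$ and sends it onto a line $C'$. A vector $v\in T_a\sK$ induces sections $\sigma_v$ of $N_{C/X}$ and $\sigma'_v$ of $N_{C'/\BP^M}$, related by $\rd\Phi$. Identify $C$ with $\rho^{-1}(a)$. For general $x\in C$, the subspace of Lemma \ref{l.vary} is
$$V_x=\{v:\ \sigma_v(x)=0\}=\{v:\ \sigma'_v(\Phi(x))=0\}.$$
If $C\to C'$ had degree at least 2, then $\sigma_v$ would vanish at two distinct points for each $v\in V_x$. Since $N_{C/X}\subset{\mathcal O}(1)^{N-1}$, we would get $\sigma_v=0$. Then $V_x$ would be constant along $C$, contrary to Lemma \ref{l.vary} (2). So $\Phi^*{\mathcal O}(1)$ has degree 1 on $C$, and hence equals ${\mathcal O}_X(1)$. By linear normality, $\Phi$ is given by linear forms on $\BP^N$.
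\end{proof}

\begin{thebibliography}{HoM}

\bibitem[FN]{FN} M. Furushima and N. Nakayama, The family of lines on the Fano threefold $V_5$, Nagoya Math. J. {\bf 116} (1989), 111--122.

\bibitem[HoM]{HoM} J. Hong and N. Mok, Analytic continuation of holomorphic maps respecting varieties of minimal rational tangents and applications to rational homogeneous manifolds, J. Differential Geom. {\bf 86} (2010), 539--567.

\bibitem[HN]{HN} J. Hong and S.-C. Ng, Local holomorphic mappings respecting homogeneous subspaces on rational homogeneous spaces, arXiv:1901.03469.

\bibitem[Hw]{Hw} J.-M. Hwang, Geometry of webs of algebraic curves, Duke Math. J. {\bf 166} (2017), 495--536. Statements are numbered as in the arXiv version.

\bibitem[HM]{HM} J.-M. Hwang and N. Mok, Cartan--Fubini type extension of holomorphic maps for Fano manifolds of Picard number 1, J. Math. Pures Appl. {\bf 80} (2001), 563--575.

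\bibitem[Ja]{Ja} A. J\'arai, {\em Regularity properties of functional equations in several variables}, Springer, 2005.

\bibitem[Ko]{Ko} J. Koll\'ar, {\em Rational curves on algebraic varieties}, Springer, 1996.

\bibitem[Me]{Me} J. Merker, On the partial algebraicity of holomorphic mappings between two real algebraic sets, Bull. Soc. Math. France {\bf 129} (2001), 547--591.

\bibitem[MZ]{MZ} N. Mok and Y. Zhang, Rigidity of pairs of rational homogeneous spaces of Picard number 1 and analytic continuation of geometric substructures on uniruled projective manifolds, J. Differential Geom. {\bf 112} (2019), 263--345.

\bibitem[MU]{MU} S. Mukai and H. Umemura, Minimal rational threefolds, in {\em Algebraic geometry (Tokyo/Kyoto, 1982)}, Lecture Notes in Math. {\bf 1016}, Springer, 1983, 490--518.

\bibitem[Na]{Na} I. Nakai, Topology of complex webs of codimension one and geometry of projective space curves, Topology {\bf 26} (1987), 475--504.

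\bibitem[SS]{SS} R. Sharipov and A. Sukhov, On CR mappings between algebraic Cauchy--Riemann manifolds and separate algebraicity for holomorphic functions, Trans. Amer. Math. Soc. {\bf 348} (1996), 767--780.

\bibitem[Sh]{Sh} B. Shiffman, Synthetic projective geometry and Poincar\'e's theorem on automorphisms of the ball, Enseign. Math. {\bf 41} (1995), 201--215.

\end{thebibliography}

\end{document}
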